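\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\PSp}{PSp}
\DeclareMathOperator{\GU}{GU}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\PSU}{PSU}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Or}{O}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rk}{rank}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theo}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\e}{\varepsilon}

\begin{document}

\title[A short proof of $(2,3)$-generation in dimensions $6$ and $7$]
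{A short proof of the $(2,3)$-generation of\\
$\PSp_6(q)$, $\Omega_7(q)$ and $\PSU_7(q^2)$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of Pellegrini's theorem that $\PSp_6(q)$, $\Omega_7(q)$ and
$\PSU_7(q^2)$ are generated by an involution and an element of order $3$, for every $q$.
We prescribe the characteristic polynomial of the product of the generators, so that almost
all maximal subgroups are excluded by the order of one element. Every computation can be
checked by hand.
\end{abstract}

\maketitle

\section{Introduction}

Every finite non-abelian simple group is generated by two elements, and by a theorem of King
\cite{Ki} these can be taken to be an involution and an element of prime order. The smallest
prime that can occur is $3$. A group generated by an involution and an element of order $3$
is called $(2,3)$-generated; the non-abelian simple groups with this property are the
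non-abelian simple quotients of $\PSL_2(\Z)$.

Liebeck and Shalev \cite{LS} showed that only finitely many simple classical groups, besides
$\PSp_4(2^m)$ and $\PSp_4(3^m)$, fail to be $(2,3)$-generated, and L\"ubeck and Malle \cite{LM}
settled the exceptional groups. Locating the failures among the classical groups has
required explicit generators. In dimension at most $7$ the last step was taken by Pellegrini
\cite{P}, with the theorem stated below. Later papers on larger dimensions, such as
\cite{Ki,PT}, quote this result, and we know of no other proof.

The generators in \cite{P} depend on one parameter. Irreducibility, the spinor norm and the
various types of maximal subgroups each call for a computation, after which an admissible
parameter must be found. The groups $\PSp_6(3)$, $\Omega_7(3)$, $\Omega_7(5)$ and $\SU_7(4)$
are given separate matrices, and $\PSp_6(q)$ for odd $q\geq 5$ is covered by the work of
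Tamburini and Vsemirnov \cite{TV} on Hurwitz groups.

Here we give a proof which uses neither \cite{P} nor \cite{TV}. Since
$\Omega_7(q)\cong\Sp_6(q)$ for even $q$, Theorems \ref{mainSp}, \ref{mainOm} and \ref{mainU}
together give the full statement.

\begin{theo}
For every prime power $q$, each of the simple groups $\PSp_6(q)$, $\Omega_7(q)$ and
$\PSU_7(q^2)$ is $(2,3)$-generated.
\end{theo}

We use two families of pairs $x,y$, one for the symplectic and orthogonal groups and one for
the unitary groups. In both, the characteristic polynomial of $z=xy$ depends on the parameters
in a triangular way, so we may choose it in advance. We make $z$ a Singer cycle (of a
hyperplane, in the orthogonal case). Irreducibility and the spinor norm then need no
computation, and the order of $z$ rules out the imprimitive subgroups, the subfield subgroups
and $G_2(q)$. Only $\Sp_6(2)$, where we choose another polynomial, and $\Omega_7(3)$, where
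$S_9$ must be excluded, need a few extra lines. As in \cite{P}, the lists of maximal subgroups
are taken from \cite{BHR}; we recall them where they are used.

Several of the ideas come from earlier work. Singer cycles and their few overgroups are a
basic tool of Malle, Saxl and Weigel \cite{MSW}; see also \cite{Be}. The characteristic
polynomial of $xy$ was prescribed, for special linear groups, by Tabakov and Tchakerian
\cite{TT} and in \cite{Tab,GGT}, and Proposition \ref{charU} is a statement of the same kind.
The passage from a rigid triple to a Hermitian form in Lemma \ref{formU} is the argument of
\cite{PTV}, also used in \cite{P}. The new ingredient is the pair \eqref{gen8}, which serves
$\PSp_6(q)$ and $\Omega_7(q)$ at once. It is built on Wall's parametrization of isometries
\cite[Chapter 11]{Ta}, and the device of writing block matrices in a larger dimension and
passing to a quotient is familiar from middle convolution \cite{DR}.
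\smallskip

We write $q=p^m$ with $p$ prime, and $\F$ for the algebraic closure of $\F_q$. Matrices act on
column vectors, and $\SU_n(q^2)$ is a subgroup of $\SL_n(q^2)$. We fix $\xi\in\F_{q^6}^\ast$ of
order $q^3+1$. If $q>2$ and $1\leq k\leq 3$, the order of $\xi^k$ divides $q^3+1$ and exceeds
$q^2-1$. So $\xi^k$ lies in neither $\F_{q^2}$ nor $\F_{q^3}$, and its minimum polynomial over
$\F_q$ has degree $6$. This polynomial is palindromic, because $\xi^{q^3}=\xi^{-1}$.

For $n\in\{6,14\}$ and $(q,n)\neq(2,6)$, Zsigmondy's theorem \cite{Zs} provides a prime
$\ell_n$ modulo which $p$ has order $mn$. Thus $\ell_n>n$, and $\ell_n$ divides $q^{n/2}+1$ but
no $p^k-1$ with $0<k<mn$. Finally, we use two standard facts on element orders.
\begin{itemize}
\item[(A)] An element of $G_2(q)$ of order prime to $p$ has order at most $q^2+q+1$. Indeed
the maximal tori have exponents $q\pm1$, $q^2-1$ and $q^2\pm q+1$.
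\item[(B)] In the groups $A_5$, $S_5$, $A_7$, $\PSL_2(7)$, $\PGL_2(7)$, $\PSL_2(13)$,
$\PSU_3(9)$, $\PSU_3(9).2$, $J_2$ and $\Sp_6(2)$, every element has order $15$ or at most $13$
\cite{At}. So none has order $(q^3+1)/2$ with $q$ odd, a number which is $14$ or at least $63$.
\end{itemize}

\section{The symplectic groups $\Sp_6(q)$}\label{secSp}

Our construction depends on a sign $\e$, which will be $-1$ for the symplectic groups and $+1$
for the orthogonal groups. For $a,b,c,d\in\F_q$ put
$$B=\begin{pmatrix}0&-1\\1&\e\end{pmatrix},\qquad
W=\begin{pmatrix}0&I_2\\B^T&0\end{pmatrix},\qquad
M=\begin{pmatrix}b&c&0&0\\c&d&1&a\\0&1&0&0\\0&a&0&1\end{pmatrix}.$$
Set $Y=-\e W^{-1}W^T$ and $N=-W^{-1}M$, and let the following matrices act on $U=\F_q^8$:
\begin{equation}\label{gen8}
x=\begin{pmatrix}0&\e I_4\\I_4&0\end{pmatrix},\qquad
y=\begin{pmatrix}Y&N\\0&I_4\end{pmatrix},\qquad
z=xy=\begin{pmatrix}0&\e I_4\\Y&N\end{pmatrix}.
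\end{equation}
Both blocks of $Y=\diag(-\e B^{-T},-\e B)$ are non-scalar, with trace $-1$ and determinant $1$.
Hence $Y^2+Y+1=0$, and
$$x^2=\e,\qquad y^3=1.$$

To study $z$ we use the matrix
$$L(\lambda,\mu)=M+\lambda W+\mu W^T=
\begin{pmatrix}
b&c&\lambda&-\mu\\
c&d&1+\mu&a+\lambda+\e\mu\\
\mu&1+\lambda&0&0\\
-\lambda&a+\mu+\e\lambda&0&1
\end{pmatrix}.$$
Its upper right and lower left $2\times2$ blocks have determinants $\delta(\lambda,\mu)$ and
$\delta(\mu,\lambda)$, where
$\delta(\lambda,\mu)=\lambda^2+\e\lambda\mu+\mu^2+a\lambda+\mu$.
The terms of $\det L$ which avoid the $(4,4)$ entry add up to the product of these two
determinants, and the others add up to the leading $3\times 3$ minor. Thus
\begin{equation}\label{detL}
\begin{split}
\det L(\lambda,\mu)={}&\delta(\lambda,\mu)\delta(\mu,\lambda)
+c(\lambda^2+\lambda+\mu+\mu^2)\\
&-b(1+\lambda)(1+\mu)-d\lambda\mu .
\end{split}
\end{equation}
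In particular the cofactor of the entry $d$ is $-\lambda\mu$, so that
\begin{equation}\label{rankL}
\rk L(\lambda,\lambda)\geq 3\quad\text{for all }\lambda\in\F^\ast.
\end{equation}

\begin{proposition}\label{char8}
Every monic palindromic polynomial of degree $8$ over $\F_q$ is the characteristic polynomial
of $z$ for suitable $a,b,c,d\in\F_q$. For all values of the parameters, the fixed space of $z$
in $U$ has dimension at most $1$.
\end{proposition}

\begin{proof}
Since $\det W=1$, the characteristic polynomial of $z$ is
$$\chi(t)=\det(t^2-tN-\e Y)=\det(t^2W+tM+W^T)=t^4\det L(t,t^{-1}).$$
By \eqref{detL},
\begin{equation}\label{chi}
t^{-4}\chi(t)=\delta(t,t^{-1})\delta(t^{-1},t)+c(t^2+t+t^{-1}+t^{-2})-b(t+2+t^{-1})-d.
\end{equation}
The right side is invariant under $t\mapsto t^{-1}$, and its first summand begins with
$t^4+(a+1)t^3$. Choosing $a,c,b,d$ in this order, we can give any values to the coefficients
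of $t^3,t^2,t,1$.

A vector with components $u,v\in\F_q^4$ is fixed by $z$ exactly when $u=\e v$ and
$L(1,1)v=0$. So the second claim follows from \eqref{rankL}.
\end{proof}

Identify $\F_q^4$ with the span $R$ of the first four basis vectors, so that $U=R\oplus xR$.
Put $J=W+\e W^T$ and give $U$ the bilinear form $(\ ,\ )$ with Gram matrix
$$G=\begin{pmatrix}J&M\\\e M&J\end{pmatrix}.$$
It is symmetric for $\e=1$ and alternating for $\e=-1$. The map $1-y$ sends $U$ into $R$ and
has the $4\times 8$ matrix $W^{-1}(J\ \ M)$. Therefore, for $r,s\in R$ and $v\in U$,
\begin{equation}\label{wall}
(r,s)=r^TJs,\qquad (r,xs)=r^TMs,\qquad (r,v)=r^TW\bigl((1-y)v\bigr).
\end{equation}

\begin{proposition}\label{form8}
Let $U_0$ be the radical of this form.
\begin{itemize}
\item[{\rm(i)}] The maps $x$ and $y$ are isometries.
\item[{\rm(ii)}] $U_0=\ker(z^2-\e)$, and $y$ fixes $U_0$ pointwise.
\item[{\rm(iii)}] $R\cap U_0=0$ and $(1-y)U=R$.
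\end{itemize}
\end{proposition}

\begin{proof}
(i) Block multiplication gives $x^TGx=G$. For $u,v\in U$ put $r=(1-y)u$ and $s=(1-y)v$. By
\eqref{wall},
$$(yu,yv)-(u,v)=(r,s)-(r,v)-\e(s,u)=r^T(J-W-\e W^T)s=0.$$

(ii) By \eqref{wall}, $R^\perp$ is the fixed space of $y$. So $v\in U_0=R^\perp\cap xR^\perp$
if and only if $y$ fixes both $v$ and $xv$. In that case $z^2v=x^2v=\e v$. Conversely, if
$z^2v=x^2v$, then $yxyv=xv$, that is,
$$(y-1)xyv=x(1-y)v.$$
The left side lies in $R$ and the right side in $xR$. Hence both vanish, and $y$ fixes $v$ and
$xv$.

(iii) Each assertion says that $(J\ \ M)$ has rank $4$, or equivalently that $Jr=Mr=0$ forces
$r=0$. The last two rows of $M$ give $r_2=r_4=0$. The first and third rows of $J$, namely
$(0,0,1,-\e)$ and $(\e,1,0,0)$, then give $r_3=r_1=0$.
\end{proof}

From now on we let $x,y,z$ act on the non-degenerate space $V=U/U_0$, and we write $H$ for the
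subgroup of $\GL(V)$ that they generate. By (iii) we may regard $R$ as a subspace of $V$. The
formulas \eqref{wall} remain valid, and
\begin{equation}\label{R}
R=(1-y)V,\qquad \dim R=4,\qquad V=R+xR.
\end{equation}

For the rest of this section take $\e=-1$. Let $f$ be the minimum polynomial of $\xi$ over
$\F_q$ if $q>2$, and let $f=(t^2+t+1)(t^4+t^3+t^2+t+1)$ if $q=2$. Choose the parameters so that
$$\chi(t)=(t^2+1)f(t).$$
The two factors are coprime, so $U_0=\ker(z^2+1)$ has dimension $2$ and $z$ has characteristic
polynomial $f$ on $V$. Thus $H\leq\Sp_6(q)$, and the order of $z$ is $q^3+1$ if $q>2$ and $15$
if $q=2$.

\begin{lemma}\label{even}
Let $q$ be even. Then $x-1$ has rank $3$ on $V$, and $H$ lies in no subgroup
$\Or_6^\pm(q)$.
\end{lemma}

\begin{proof}
The space $(x-1)U$ has dimension $4$ and is fixed pointwise by $x$. Its intersection with
$U_0$ is fixed by $y$ too, hence by $z$, and so has dimension at most $1$ by Proposition
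\ref{char8}. Thus $x-1$ has rank at least $3$ on $V$, and equality holds because $(x-1)^2=0$.

The Dickson invariant $g\mapsto\rk(g-1)\bmod 2$ is a homomorphism from $\Or_6^\pm(q)$ to
$\Z/2\Z$ (see \cite[Chapter 11]{Ta}). It would vanish on $y$ and $z$, which have odd order, but
not on $x=zy^{-1}$.
\end{proof}

\begin{lemma}\label{irrSp}
The group $H$ acts irreducibly on $V$.
\end{lemma}

\begin{proof}
For $q>2$ the polynomial $f$ is irreducible. For $q=2$, the only proper non-zero $z$-invariant
subspaces are a plane $V_2$ and its complement $V_4=V_2^\perp$, and a reducible $H$ would
preserve both. The elements $y$ and $z$ would then act on $V_2$ through the subgroup of order
$3$ of $\GL_2(2)$. So $x$ would be trivial on $V_2$, giving $\rk(x-1)\leq 2$, contrary to Lemma
\ref{even}.
\end{proof}

\begin{lemma}\label{field}
Let $q>2$. Then $H$ lies in no extension field subgroup $\Sp_2(q^3).3$ or, for $q$ odd,
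$\GU_3(q^2).2$.
\end{lemma}

\begin{proof}
Suppose that $H$ lies in such a group $K.k$, where $k\in\{2,3\}$ and $K$ centralizes a subfield
$E\cong\F_{q^k}$ of $\End(V)$. The element $z^k\in K$ has the eigenvalue $\xi^k$ and so is
irreducible. Its centralizer in $\End(V)$ is therefore a field, and this field contains $z$ and
$E$. So $z$ centralizes $E$. One of $x,y$ has order prime to $k$ and lies in $K$. Hence $H$
centralizes $E$. By \eqref{R}, $R$ is an $E$-subspace, so $k$ divides $4$.

We are left with $K=\GU_3(q^2)$ and $q$ odd. Take $\theta\in E^\ast$ with $\theta^q=-\theta$.
Then $(\theta u,v)=-(u,\theta v)$ for all $u,v\in V$. Let $\Theta$ be the matrix of $\theta$ on
$R$. Since $\theta$ commutes with $x$ and $y$, the last two formulas in \eqref{wall} give
$$\Theta^TM=-M\Theta,\qquad \Theta^TW=-W\Theta.$$
It follows that $L(\lambda,\lambda)\Theta$ is skew-symmetric for every $\lambda\in\F$, so
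$L(\lambda,\lambda)$ has even rank. By \eqref{rankL} it is invertible whenever $\lambda\neq0$.
Therefore the monic quartic
$$\det L(\lambda,\lambda)=\lambda^2(\lambda+a+1)^2+2c\lambda(1+\lambda)
-b(1+\lambda)^2-d\lambda^2$$
equals $\lambda^4$. The coefficients of $1,\lambda,\lambda^3,\lambda^2$ give in turn $b=0$,
$c=0$, $a=-1$ and $d=0$. Now \eqref{chi} expresses $\chi$ as a product of two quartics over
$\F_q$. This is impossible, as $\chi$ has the irreducible factor $f$ of degree $6$.
\end{proof}

\begin{theorem}\label{mainSp}
With the above choices, $H=\Sp_6(q)$. Hence $\PSp_6(q)$ is $(2,3)$-generated for every $q$.
\end{theorem}

\begin{proof}
Suppose not. By Lemma \ref{irrSp}, $H$ lies in an irreducible maximal subgroup. According to
\cite[Tables 8.28 and 8.29]{BHR}, this is one of the following:
\begin{itemize}
\item[(a)] $\Or_6^\pm(q)$ with $q$ even;
\item[(b)] $\Sp_2(q^3).3$, or $\GU_3(q^2).2$ with $q$ odd;
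\item[(c)] $\Sp_2(q)\wr S_3$, $\GL_3(q).2$, $\Sp_2(q)\circ\Or_3(q)$, $\SL_2(q)$, or a group
$\Sp_6(q_0)$ or $\Sp_6(q_0).2$ with $\F_{q_0}$ a proper subfield of $\F_q$;
\item[(d)] $G_2(q)$ with $q$ even;
\item[(e)] for $q$ odd, a group whose image in $\PSp_6(q)$ is listed in (B).
\end{itemize}
Lemma \ref{even} excludes (a). For $q=2$ none of the other groups has order divisible by $5$,
whereas $z$ has order $15$. So let $q>2$. Lemma \ref{field} excludes (b). The prime $\ell_6$
divides the order $q^3+1$ of $z$, but not the order of any group in (c). Fact (A) excludes (d).
Fact (B) excludes (e), because the image of $z$ in $\PSp_6(q)$ has order $(q^3+1)/2$.

Thus $H=\Sp_6(q)$. Since $x^2=-1$, $y^3=1$ and $\PSp_6(q)$ is not cyclic, the projective images
of $x$ and $y$ have orders $2$ and $3$.
\end{proof}

\section{The orthogonal and unitary groups of dimension $7$}

We begin with $\Omega_7(q)$, where $q$ is odd. Take $\e=1$ in \eqref{gen8}, let $f$ be the
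minimum polynomial of $\xi^2$ over $\F_q$, and choose the parameters so that
$$\chi(t)=(t-1)^2f(t).$$
Define $V$ and $H$ as in Section \ref{secSp}. As $\chi(-1)\neq0$, the radical $U_0$ is the fixed
space of $z$, which has dimension $1$ by Proposition \ref{char8}. Hence $H\leq\Or_7(q)$, and on
$V$ the element $z$ has characteristic polynomial $(t-1)f(t)$ and order $(q^3+1)/2$. Its only
proper non-zero invariant subspaces are the line $V_1=\ker(z-1)$ and the complement
$V_6=V_1^\perp$.

\begin{lemma}\label{irrOm}
The group $H$ is an irreducible subgroup of $\Omega_7(q)$.
\end{lemma}

\begin{proof}
Identify the algebra generated by $z$ on $V_6$ with $\F_{q^6}$, so that $z$ becomes $\xi^2$.
Taking adjoints inverts $z$, so it acts on this field as $\alpha\mapsto\alpha^{q^3}$. Hence
$\xi$ is an isometry of $V_6$, and $z$ is a square in $\Or_7(q)$. So is $y=y^4$. Since
$\Or_7(q)/\Omega_7(q)$ has exponent $2$, we get $H=\langle y,z\rangle\leq\Omega_7(q)$.

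If $H$ were reducible it would preserve $V_1$. From $x^2=y^3=xy=1$ on $V_1$ we would see that
$x$ and $y$ act trivially there. Then $V_1$ would be orthogonal to $R=(1-y)V$ and to $xR$, hence
to $V$ by \eqref{R}. But $V$ is non-degenerate.
\end{proof}

\begin{lemma}\label{S9}
If $q=3$, no subgroup of $\Omega_7(3)$ isomorphic to $S_9$ contains $H$.
\end{lemma}

\begin{proof}
Suppose otherwise, and view $x,y,z$ as permutations of nine points. The element $z$ has order
$14$, so its cycles have lengths $7$ and $2$. Thus $x=zy^{-1}$ is an odd involution, a product
of at most three transpositions.

If $y$ consisted of three $3$-cycles, it would be the cube of an element $u$ of order $9$. This
$u$ is unipotent on the $7$-dimensional space $V$, so $(y-1)^2=(u-1)^6$ would have rank at most
$1$. However, $(y-1)^2V=(Y-1)R$ has dimension at least $2$, as $Y$ has two non-scalar blocks.

So $y$ has at least five orbits, and $H$ has at least $5-3=2$. These must be the two cycles of
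$z$. Then $H$ centralizes the transposition $z^7$, and preserves its fixed space in $V$, which
is $V_1$. This contradicts Lemma \ref{irrOm}.
\end{proof}

\begin{theorem}\label{mainOm}
With the above choices, $H=\Omega_7(q)$. Hence $\Omega_7(q)$ is $(2,3)$-generated for every odd
$q$.
\end{theorem}

\begin{proof}
By \cite[Tables 8.39 and 8.40]{BHR}, an irreducible maximal subgroup of $\Omega_7(q)$ is one of
the following:
\begin{itemize}
\item[(a)] a group $2^6{:}A_7$ or $2^6{:}S_7$ of signed permutation matrices;
\item[(b)] $\Omega_7(q_0)$ or $\SO_7(q_0)$, with $\F_{q_0}$ a proper subfield of $\F_q$;
\item[(c)] $G_2(q)$, $\Sp_6(2)$ or, for $q=3$, $S_9$.
\end{itemize}
The order $(q^3+1)/2$ of $z$ is divisible by $\ell_6\geq7$ and exceeds $q^2+q+1$. In (a), an
element of order divisible by $\ell_6$ induces a $7$-cycle and has determinant $1$, so its order
is only $7$. The groups in (b) have order prime to $\ell_6$. The groups in (c) are excluded by
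(A), (B) and Lemma \ref{S9}, respectively. The result now follows from Lemma \ref{irrOm}.
\end{proof}

We turn to the unitary groups, with $q$ arbitrary. Now let $V=\F_{q^2}^7$, and put
$$S=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad A=\begin{pmatrix}0&-1\\1&-1\end{pmatrix}.$$
For a row $\mathbf a=(a_2,\ldots,a_7)$ over $\F_{q^2}$, define $H=\langle x,y\rangle$ and $z=xy$,
where
\begin{equation}\label{gen7}
x=\diag(S,S,S,-1),\qquad y=\begin{pmatrix}1&\mathbf a\\0&\diag(A,A,A)\end{pmatrix}.
\end{equation}
Then $H\leq\SL_7(q^2)$ and $x^2=1$. Also $y^3=1$, because $A^2+A+1=0$.

\begin{proposition}\label{charU}
Every monic polynomial of degree $7$ over $\F_{q^2}$ with constant term $-1$ is the
characteristic polynomial of $z$ for a suitable $\mathbf a$.
\end{proposition}

\begin{proof}
The characteristic polynomial of $z$ is the determinant of
$$tx-y=\begin{pmatrix}
-1&t-a_2&-a_3&-a_4&-a_5&-a_6&-a_7\\
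t&0&1&0&0&0&0\\
0&-1&1&t&0&0&0\\
0&0&t&0&1&0&0\\
0&0&0&-1&1&t&0\\
0&0&0&0&t&0&1\\
0&0&0&0&0&-1&1-t
\end{pmatrix}.$$
Let $C_1,\ldots,C_7$ be the cofactors of the first row. The last one is a triangular
determinant, $C_7=-t^3$. The column $(C_1,\ldots,C_7)^T$ is annihilated by the other six rows,
and reading these from the bottom up gives
\begin{gather*}
C_6=t^4-t^3,\qquad C_5=t^2,\qquad C_4=t^5-t^4+t^2,\\
C_3=-t,\qquad C_2=t^6-t^5+t^3-t,\qquad C_1=1.
\end{gather*}
So $\det(tx-y)=tC_2-1-\sum_{j=2}^7a_jC_j$. The polynomials $C_2,\ldots,C_7$ have distinct degrees
and form a basis of $\langle t,t^2,\ldots,t^6\rangle$, which proves the claim.
\end{proof}

Let $\zeta\in\F_{q^{14}}^\ast$ have order $h=(q^7+1)/(q+1)$. Since $h>q^2$, the degree of $\zeta$
over $\F_{q^2}$ is $7$. Its norm is $1$, as $h$ divides $(q^{14}-1)/(q^2-1)$. So we may choose
$\mathbf a$ in such a way that the characteristic polynomial of $z$ is the minimum polynomial of
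$\zeta$ over $\F_{q^2}$. Then $z$ has order $h$ and is irreducible on $V$.

\begin{lemma}\label{formU}
The group $H$ preserves a non-degenerate Hermitian form on $V$.
\end{lemma}

\begin{proof}
For a matrix $g$, let $g^\ast$ be its transpose with all entries raised to the power $q$. Let
$V'$ be the $H$-module on which $g$ acts as $g'=(g^\ast)^{-1}$. Scott's inequality \cite{Sc}
states that, for every finite-dimensional module $X$ of $H=\langle x,y\rangle$, the fixed spaces
satisfy
$$\dim X^x+\dim X^y+\dim X^{xy}\leq\dim X+\dim X^H+\dim (X^\vee)^H,$$
where $X^\vee$ is the dual module. We apply it to $X=\Hom(V,V')$, whose dual is $\Hom(V',V)$.
If $g$ is similar to $g'$, then $\dim X^g$ is the dimension of the centralizer of $g$ in
$\End(V)$. The Jordan form of $g'$ arises from that of $g$ by replacing each eigenvalue
$\alpha$ with $\alpha^{-q}$. Thus $g$ and $g'$ are similar in each of the following cases.
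\begin{itemize}
\item The element $x$ has eigenvalues $1,-1$ with multiplicities $3,4$ if $p\neq2$, and is
unipotent of type $(2,2,2,1)$ if $p=2$. So $\dim X^x=25$.
\item If $p\neq3$, then $y$ has the eigenvalue $1$ once and each primitive cube root of unity
three times. If $p=3$, it is unipotent of type $(3,2,2)$ or $(2,2,2,1)$. So $\dim X^y\geq19$.
\item The element $z$ has the seven distinct eigenvalues $\zeta^{q^{2i}}$, and
$\zeta^{-q}=\zeta^{q^8}$. So $\dim X^z=7$.
\end{itemize}
As $25+19+7>49$, there is a non-zero $H$-homomorphism between $V$ and $V'$ in one direction or
the other. Both modules are irreducible, so they are isomorphic. In other words, some
$\Phi\neq0$ satisfies $g^\ast\Phi g=\Phi$ for all $g\in H$. The same equation holds for
$\Phi^\ast$, and so for the Hermitian matrices $\alpha\Phi+\alpha^q\Phi^\ast$ with
$\alpha\in\F_{q^2}$. These cannot vanish both for $\alpha=1$ and for an $\alpha\notin\F_q$. A
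non-zero one is invertible, since its kernel is $H$-invariant.
\end{proof}

\begin{theorem}\label{mainU}
With the above choices, $H=\SU_7(q^2)$. Hence $\SU_7(q^2)$ and $\PSU_7(q^2)$ are
$(2,3)$-generated for every $q$.
\end{theorem}

\begin{proof}
By Lemma \ref{formU}, $H$ is an irreducible subgroup of $\SU_7(q^2)$. Let $Z$ be the centre of
$\SU_7(q^2)$, of order $1$ or $7$. By \cite[Tables 8.37 and 8.38]{BHR}, an irreducible maximal
subgroup is one of the following:
\begin{itemize}
\item[(a)] $(q+1)^6{:}S_7$, $7^{1+2}{:}\Sp_2(7)$, $Z\times\SO_7(q)$, $Z\times\PSU_3(9)$, or a
group $\SU_7(q_0^2)$ or $\SU_7(q_0^2).7$ with $\F_{q_0}$ a proper subfield of $\F_q$;
\item[(b)] the normalizer of a Singer subgroup, of order $7h$.
\end{itemize}
The prime $\ell_{14}$ divides the order $h$ of $z$, but not the order of any group in (a). The
group in (b) has odd order, so it does not contain $x$.
\end{proof}

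\begin{remark}
The proof also determines the order of the product of the generators. For $q>2$, both
$\PSp_6(q)$ and $\Omega_7(q)$ are generated by elements of orders $2$ and $3$ whose product has
order $(q^3+1)/\gcd(2,q-1)$. For every $q$, the group $\SU_7(q^2)$ has such a pair with product
of order $(q^7+1)/(q+1)$.
\end{remark}

\end{document}
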